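\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\SL}{\mathrm{SL}(n)}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\dm}{\,d\mathfrak{m}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp stability of affine and Kohler-Jobin inequalities]{Sharp stability of affine isoperimetric problems and of the Kohler-Jobin inequality}
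\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the affine Faber--Krahn, Saint-Venant and isocapacitary inequalities are stable with the optimal exponent $2$ for every admissible $p$. We also prove sharp quantitative Kohler-Jobin inequalities, Euclidean and affine, for all $p>1$ and $1<q<p^*$: the deficit controls linearly an asymmetry weighted by the torsion function and, on convex sets, the square of the Fraenkel asymmetry. The affine results rest on an optimal stability estimate for the $L_p$ Busemann--Petty centroid inequality. It implies that the affine P\'olya--Szeg\H{o} deficit of a function dominates the Euclidean deficit of one of its linear images. For $p=1$ this gives the optimal stability exponent of the affine Sobolev inequality on $BV$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $p>1$ and $1\leq q<p^*$, where $p^*=np/(n-p)$ if $p<n$ and $p^*=\infty$ otherwise. For a bounded open set $\Omega\subset\R^n$ and, when $p<n$, a compact set $K$, let
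\[
\Lambda_{p,q}(\Omega)=\inf_{0\neq v\in W^{1,p}_0(\Omega)}\frac{\|\nabla v\|_p^p}{\|v\|_q^p},\qquad
\capa_p(K)=\inf\big\{\|\nabla v\|_p^p:\ v\in C_c^\infty(\R^n),\ v\geq1\text{ on }K\big\}.
\]
The torsional rigidity $T_p(\Omega)=\Lambda_{p,1}(\Omega)^{-1/(p-1)}$ is the integral of the torsion function $w_\Omega\in W^{1,p}_0(\Omega)$, which solves $-\Delta_pw_\Omega=1$ and is extended by zero. Write $S^\star$ for the centered ball of volume $|S|$, and let $\F(S)$ be the infimum of $|S\triangle B|/|S|$ over the balls of that volume. The sharp quantitative Faber--Krahn \cite{BDV,FZ} and isocapacitary \cite{DPMM,Muk} inequalities read
\begin{equation}\label{eq:Euclid}
\Lambda_{p,q}(\Omega)\geq\big(1+c\,\F(\Omega)^2\big)\Lambda_{p,q}(\Omega^\star),\qquad
\capa_p(K)\geq\big(1+c\,\F(K)^2\big)\capa_p(K^\star);
\end{equation}
see \cite[Theorem 2.1]{MS} for the passage from open to compact sets. For $q>1$, the inequality of Kohler-Jobin \cite{KJ}, in the form due to Brasco \cite{Bra}, states that
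\begin{equation}\label{eq:KJ}
P(\Omega):=T_p(\Omega)^{(p-1)\sigma}\Lambda_{p,q}(\Omega)\geq P(B^n)=:\kappa,\qquad \sigma=\frac{p/n+p/q-1}{p/n+p-1},
\end{equation}
with equality only for balls, up to sets of zero capacity. Here $B^n$ is the unit ball, and $P$ is invariant under dilations.

The affine energy of Zhang \cite{Zha} and of Lutwak, Yang and Zhang \cite{LYZ02} is defined, for $p\geq1$, by
\[
\E_p(f)^p=\frac1{a_{n,p}}\Big(\int_{S^{n-1}}\|\xi\cdot\nabla f\|_p^{-n}\dm(\xi)\Big)^{-p/n},\qquad a_{n,p}=\int_{S^{n-1}}|\xi_1|^p\dm(\xi),
\]
where $\mathfrak m$ is the uniform probability measure. It is invariant under $\SL$ and does not exceed $\|\nabla f\|_p^p$. Using $\E_p(v)$ in place of $\|\nabla v\|_p$ above defines $\Lambda^\A_{p,q}$, $T^\A_p$, $\capa_p^\A$ and $P^\A$. Using ellipsoids in place of balls defines $\F_\aff$.

The affine Faber--Krahn and isocapacitary inequalities are due to Haddad, Jim\'enez and Montenegro \cite{HJM21} and to Xiao \cite{Xiao}. Mar\'in Sola \cite{MS} recently proved that $P^\A\geq\kappa$ and initiated the stability theory. In \cite[Theorem 1.7]{MS} the affine versions of \eqref{eq:Euclid} are obtained with exponent $2$ if $p=2$ and $1680(n+p)$ if $p\neq2$, and $P^\A\geq\kappa$ is shown to be stable on convex sets, without a rate.

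Our first result gives the optimal exponents. On general open sets the Kohler-Jobin deficit does not control the Fraenkel asymmetry, because many tiny balls can be added at almost no cost (\cite[Remark 7.3]{MS}, \cite{Ama}). We therefore introduce
\[
\alpha(\Omega)=\inf\Big\{\frac1{T_p(\Omega)}\int_{\Omega\triangle B}(w_\Omega+w_B)\,dx:\ B\text{ a ball},\ T_p(B)=T_p(\Omega)\Big\}
\]
and $\alpha_\aff(\Omega)=\inf_{A\in\SL}\alpha(A\Omega)$. For convex $\Omega$, the Banach--Mazur distance $\dBM(\Omega)$ to the ball is the infimum of $\log\lambda$ such that $E\subseteq\Omega\subseteq z+\lambda(E-z)$ for an ellipsoid $E$ with center $z$.

\begin{theorem}\label{thm:main}
The following hold with $c>0$ depending only on $n$, $p$ and, where it appears, $q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p>1$ and $1\leq q<p^*$, every bounded open set satisfies
\[
\Lambda^\A_{p,q}(\Omega)\geq\big(1+c\,\F_\aff(\Omega)^2\big)\Lambda_{p,q}(\Omega^\star).
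\]
\item If $1<p<n$, every compact set of positive volume satisfies
\[
\capa^\A_p(K)\geq\big(1+c\,\F_\aff(K)^2\big)\capa_p(K^\star).
\]
\item If $p>1$ and $1<q<p^*$, every bounded open set satisfies $P^\A(\Omega)\geq(1+c\,\alpha_\aff(\Omega))\kappa$. If $\Omega$ is convex, then also
\[
P^\A(\Omega)\geq\big(1+c\,\F_\aff(\Omega)^2+c\,\dBM(\Omega)^{\frac{n+3}2}\big)\kappa.
\]
\end{enumerate}
The exponent $2$ of $\F_\aff$ and the exponent $1$ of $\alpha_\aff$ cannot be lowered.
\end{theorem}

The case $q=1$ of (i) is the sharp quantitative affine Saint-Venant inequality. Part (iii) requires a sharp form of \eqref{eq:KJ}, which is our second result. For $p=2$, let $\mathcal R_\Omega$ be the inverse of the Dirichlet Laplacian of $\Omega$.

\begin{theorem}\label{thm:KJ}
Let $p>1$ and $1<q<p^*$. Let $\Omega$ be a bounded open set, dilated so that $T_p(\Omega)=T_p(B^n)$, and write $P(\Omega)=(1+\eps)\kappa$. There is a ball $B$ of radius $1$ such that, with $C=C(n,p,q)$,
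\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_{\Omega\triangle B}(w_\Omega+w_B)\,dx\leq C\eps$;
\item $|B\setminus\Omega|^2+\|w_\Omega-w_B\|_1^2\leq C\eps$;
\item $\|\mathcal R_\Omega-\mathcal R_B\|_{L^\infty\to L^2}^2\leq C\eps$ if $p=2$;
\item $\F(\Omega)^2\leq C\eps$ if $\Omega$ is convex.
\end{enumerate}
None of these estimates holds with a higher power of $\eps$.
\end{theorem}

The closest earlier result is due to Amato, Barbato, Cristoforoni, Masiello, Nitsch, Trombetti and Villone \cite{Ama}. They treat $p=q=2$ and control the \emph{fourth} powers of the resolvent distance in (iii) and of the $\gamma$-distance between torsion functions.

The passage from Euclidean to affine statements is governed by one inequality, in which $f^\star$ denotes the symmetric decreasing rearrangement of $|f|$.

\begin{theorem}\label{thm:comp}
For $p\geq1$ there is $\vartheta=\vartheta(n,p)\in(0,1]$ such that, for every nonzero $f\in W^{1,p}(\R^n)$,
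\[
\E_p(f)^p\geq(1-\vartheta)\|\nabla f^\star\|_p^p+\vartheta\inf_{A\in\SL}\|\nabla(f\circ A)\|_p^p.
\]
\end{theorem}

For $1<p<n$ this reduces the stability of the affine Sobolev inequality to the Euclidean case. That problem has already been solved by direct methods, by Fan, Li and Zhang \cite{FLZ} and, for $p\geq2$, by Frank, Li and Yang \cite{FLY}. For $p=1$ a non-sharp estimate is due to Nguyen \cite{Ngu}, and the optimal exponent is recorded as open in \cite{FLY}. Let $n'=n/(n-1)$, and let $\lambda_\aff(f)$ be the infimum of $\|f-a\chi_E\|_{n'}^{n'}/\|f\|_{n'}^{n'}$ over $a\in\R$ and ellipsoids $E$ with $\|a\chi_E\|_{n'}=\|f\|_{n'}$.

\begin{corollary}\label{cor:BV}
Every nonzero $f\in BV(\R^n)$ satisfies
\[
\E_1(f)\geq\big(1+c(n)\lambda_\aff(f)^2\big)\,n\,|B^n|^{1/n}\|f\|_{n'},
\]
and the exponent $2$ is optimal.
\end{corollary}

For indicator functions this is Petty's projection inequality with a remainder $c\,\F_\aff^2$; compare B\"or\"oczky \cite{Bor}. Theorem \ref{thm:comp} comes from the following estimate for the $L_p$ centroid body $\Gamma_pL$.

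\begin{theorem}\label{thm:BP}
Let $p\geq1$. There is $c=c(n,p)>0$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Gamma_pL|/|L|\geq1+c\inf_E(|L\triangle E|/|L|)^2$ for every bounded measurable set $L$ of positive volume, where $E$ ranges over the origin-symmetric ellipsoids with $|E|=|L|$;
\item $|\Gamma_pL|/|L|\geq1+c\,\dBM(L)^{(n+3)/2}$ for every origin-symmetric convex body $L$.
\end{enumerate}
Both exponents are optimal.
\end{theorem}

The exponent in (ii) was $840(n+p)$ in \cite[Theorem 1.6]{MS}; for $p=1$ see also \cite{Iva,Ngu}.

Several ideas in the proofs are borrowed. Freezing the affine energy into an anisotropic one goes back to \cite{HJM16,Ngu}, and its use for the stability of these problems to \cite{MS}. Theorem \ref{thm:BP} combines an expansion in spherical harmonics, in the tradition of Fuglede \cite{Fug} and related to the spectral gaps in \cite{FLZ,FLY}, with Lutwak's class reduction as used in \cite{LYZ00,Ngu,MS}. For Theorem \ref{thm:KJ} we start from Kohler-Jobin's rearrangement. We then propagate the asymmetry along level sets by means of the Fusco--Julin inequality, as Guerra, Machado and Ramos \cite{GMR} did for the Saint-Venant inequality with $p=2$. Here, however, the deficit controls the defect of the level $t$ only with the weight $t$, so this argument loses a logarithm. The main new step, Proposition \ref{prop:key}, removes the loss by testing the equation once more, in the manner of a Littlewood--Paley identity.

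Our constants are not explicit, and we do not prove that the exponent of $\dBM$ in Theorem \ref{thm:main}(iii) is optimal.

Section \ref{sec:prelim} lists the known results that we use. Theorems \ref{thm:BP}, \ref{thm:comp} and \ref{thm:KJ} are proved in Sections \ref{sec:BP}, \ref{sec:comp} and \ref{sec:KJ}, in this order. Section \ref{sec:final} contains the proof of Theorem \ref{thm:main} and the examples showing optimality.

\section{Background and preliminaries}\label{sec:prelim}

We write $\omega_n=|B^n|$, $p'=p/(p-1)$, $B_r(y)$ for an open ball and $B_r=B_r(0)$. The positive constants $c,C$ depend only on $n,p,q$ and may change from line to line.

\subsection{Convex bodies}
We denote by $h_L=h(L,\cdot)$, $\rho_L$, $\|\cdot\|_L$ and $S_L$ the support function, radial function, gauge and surface area measure of $L$; see \cite{Sch}. The $L_p$ centroid body of a bounded measurable set of positive volume is given by
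\[
h(\Gamma_pL,x)^p=\frac{n+p}{n\,a_{n,p}|L|}\int_L|x\cdot y|^p\,dy.
\]
Thus $\Gamma_p$ commutes with linear maps and $\Gamma_pB^n=B^n$. For star bodies $|\Gamma_pL|\geq|L|$, with equality exactly for origin-symmetric ellipsoids \cite{LYZ00}. We put
\[
\Delta(L)=1-|L|/|\Gamma_pL|.
\]
For convex bodies $M,N$ with the origin in their interiors, let $V_p(M,N)=\frac1n\int h_N^ph_M^{1-p}\,dS_M$. Then $V_p(M,M)=|M|$ and $V_p(M,N)\geq|M|^{1-p/n}|N|^{p/n}$ \cite{Lut}.

If $L$ is convex and $\|\rho_L-1\|_\infty\leq s\leq\frac12$, then
\begin{equation}\label{eq:Lip}
|\nabla\rho_L|\leq C\sqrt s\quad\text{a.e. on }S^{n-1},
\end{equation}
because the tangent hyperplanes have distance $\rho_L^2(\rho_L^2+|\nabla\rho_L|^2)^{-1/2}\geq1-s$ from the origin.

\subsection{The affine energy}
For nonzero $f\in W^{1,p}(\R^n)$, the function $\xi\mapsto\|\xi\cdot\nabla f\|_p$ is a norm. Let $L_f$ be the dilate of its unit ball with volume $\omega_n$. Then $L_{f\circ A}=A^{-1}L_f$ for $A\in\SL$. By Fubini's theorem,
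\begin{equation}\label{eq:ratio}
\|\nabla f\|_p^p=\E_p(f)^p\int_{S^{n-1}}\rho_{L_f}^{-p}\dm .
\end{equation}
If $L$ is a star body of volume $\omega_n$, then $\int h(\Gamma_pL,\nabla f)^p\,dx=a_{n,p}^{-1}\int\rho_L^{n+p}\|\xi\cdot\nabla f\|_p^p\dm$. H\"older's inequality therefore gives (see \cite{HJM16} and \cite[Lemma 2.3]{MS})
\begin{equation}\label{eq:frozen}
\E_p(f)^p\leq\int_{\R^n}h(\Gamma_pL,\nabla f)^p\,dx,\quad\text{with equality for }L=L_f.
\end{equation}
For an origin-symmetric convex body $Q$, convex symmetrization \cite[Theorem 3.1]{AFLT} yields
\begin{equation}\label{eq:AFLT}
\int_{\R^n}h_Q(\nabla f)^p\,dx\geq(|Q|/\omega_n)^{p/n}\|\nabla f^\star\|_p^p.
\end{equation}
Let $T_p^Q$ and $\Lambda^Q_{p,q}$ be defined with the energy $\int h_Q(\nabla v)^p$. If $h_Q$ is a strictly convex norm of class $C^1$ away from the origin, as it is for $Q=\Gamma_pL$ with $p>1$, then
\begin{equation}\label{eq:anisoKJ}
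T_p^Q(\Omega)^{(p-1)\sigma}\Lambda^Q_{p,q}(\Omega)\geq(|Q|/\omega_n)^{\theta}\kappa,\qquad\theta=\frac{p^2(q-1)}{q(n(p-1)+p)}.
\end{equation}
This is \cite[Theorem 6.1]{Bra}, with the right-hand side evaluated as in \cite[Lemma 2.5]{MS}.

\subsection{Torsion and perimeter}
The function $w_\Omega$ minimizes $\J(v)=\int(\frac1p|\nabla v|^p-v)\,dx$ on $W_0^{1,p}(\Omega)$, with $\J(w_\Omega)=-T_p(\Omega)/p'$, and it increases with $\Omega$. For balls,
\[
w_{B_1}=W_+,\quad W(x)=\frac{1-|x|^{p'}}{p'\,n^{1/(p-1)}},\qquad T_p(B_r)=\int_{B_r}(|x|/n)^{p'}dx.
\]
Fusco and Julin \cite{FJ} proved that for every set $F$ of finite perimeter with $|F|=|B_r|$ there is a point $y$ such that
\begin{equation}\label{eq:FJ}
\frac{|F\triangle B_r(y)|^2}{r^{n+1}}+\int_{\partial^*F}\Big|\nu_F-\frac{x-y}{|x-y|}\Big|^2d\mathcal H^{n-1}\leq C(n)\big(\Per F-\Per B_r\big).
\end{equation}

\section{Stability of the $L_p$ Busemann--Petty centroid inequality}\label{sec:BP}

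In this section $p\geq1$, $\|\cdot\|$ is the norm of $L^2(\mathfrak m)$, and $g_k$ is the component of $g$ in the spherical harmonics of degree $k$.

\begin{lemma}\label{lem:exp}
There are numbers $m_k\in[0,1]$, $k\geq1$, with $\sup_{k\neq2}m_k<1$ and the following property. If $L$ is a star body of volume $\omega_n$ and $g=\rho_L^{n+p}-1$ satisfies $\|g\|_\infty\leq\eta$ with $\eta$ small, then $|g_0|\leq C\|g\|^2$ and
\[
\frac{|\Gamma_pL|}{\omega_n}=1+\frac n{2(n+p)}\sum_{k\geq1}(1-m_k)\|g_k\|^2+O(\eta\|g\|^2).
\]
\end{lemma}

\begin{proof}
By approximation we may take $g$ smooth. On the sphere, $h(\Gamma_pL,\cdot)^p=1+\mathcal Cg$, where $\mathcal Cg(x)=a_{n,p}^{-1}\int|x\cdot\xi|^pg(\xi)\dm$. By the Funk--Hecke formula (see \cite{Rub}), $\mathcal Cg_k=\lambda_kg_k$, where
\[
\lambda_0=1,\qquad\lambda_k=0\ \ (k\text{ odd}),\qquad\lambda_{k+2}=\frac{p-k}{p+n+k}\,\lambda_k.
\]
Put $b_k=k(k+n-2)+p-n$ and $m_k=(n+p)p^{-2}\lambda_k^2b_k$, so that $m_2=1$. We have $b_{k+2}-b_k=2(n+2k)$ and $(p+n+k)^2-(p-k)^2=(2p+n)(n+2k)$. Hence, for even $k\geq2$, the inequality $(p-k)^2b_{k+2}<(p+n+k)^2b_k$ is equivalent to $2(p-k)^2<(2p+n)b_k$. The latter holds because $b_k\geq k^2-2+p>\max\{p,(k-1)^2\}$. Thus $1>m_4\geq m_6\geq\cdots$. In particular $\|\mathcal Cg\|_{H^1}\leq C\|g\|$.

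The $p$-homogeneous extensions of $\eta\pm\mathcal Cg=\mathcal C(\eta\pm g)$ are convex, since $\eta\pm g\geq0$. So the Hessian of the extension of $\mathcal Cg$ lies between $\pm\eta\,\nabla^2|x|^p$, and $\|\mathcal Cg\|_{C^2}\leq C\eta$. Therefore $\psi=(1+\mathcal Cg)^{1/p}-1$ satisfies $\|\psi\|_{C^2}\leq C\eta$.

For $0\leq s\leq1$, let $V(s)$ be the volume of the body with support function $1+s\psi$. Let $c_s=I+O(\eta)$ be the cofactor matrix of $s\nabla^2\psi+(1+s\psi)I$ on the sphere; it is divergence free. Then $V'(0)=n\omega_n\int\psi\dm$ and $V''(s)=n\omega_n\int(\psi^2\operatorname{tr}c_s-c_s\nabla\psi\cdot\nabla\psi)\dm$. Consequently
\[
\frac{|\Gamma_pL|}{\omega_n}=1+n\int\psi\dm+\frac n2\big((n-1)\|\mathcal Cg\|^2-\|\nabla\mathcal Cg\|^2\big)p^{-2}+O(\eta\|g\|^2).
\]
Up to errors $O(\eta\|g\|^2)$, we have $\int\psi\dm=\frac1pg_0-\frac{p-1}{2p^2}\|\mathcal Cg\|^2$, and the constraint $\int(1+g)^{n/(n+p)}\dm=1$ gives $g_0=\frac p{2(n+p)}\|g\|^2$. Substituting these values and using $\|\nabla g_k\|^2=k(k+n-2)\|g_k\|^2$ proves the lemma.
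\end{proof}

\begin{proposition}\label{prop:L2}
For every origin-symmetric convex body $L$ of volume $\omega_n$ there is $A\in\SL$ such that $\rho=\rho_{AL}$ satisfies
\[
c\leq\rho\leq C,\qquad\|\rho-1\|^2+\|\rho-1\|_\infty^{(n+3)/2}\leq C\Delta(L).
\]
\end{proposition}

\begin{proof}
Choose $A$ minimizing $\int_{AL}|x|^p\,dx$, and replace $L$ by $AL$. By John's theorem the minimum is at most $C$. If $x_0$ is a point of $L$ of maximal norm, then $|x|\geq|x_0|/2$ on $\frac34x_0+\frac14L\subseteq L$, so $|x_0|\leq C$. Symmetry and the volume constraint then give $\rho\geq c$. The first-order condition for the minimum is $\int\rho^{n+p}\,\xi\cdot S\xi\dm=0$ for all traceless symmetric $S$. That is, $g_2=0$ for $g=\rho^{n+p}-1$.

If bodies in this position have $\Delta\to0$, every Hausdorff limit is an origin-symmetric ellipsoid in the same position, hence the unit ball. So $s=\|\rho-1\|_\infty$ is as small as we wish when $\Delta(L)$ is below a constant; above that constant there is nothing to prove. Lemma \ref{lem:exp} now gives $\|\rho-1\|^2\leq C\|g\|^2\leq C\Delta(L)$. By \eqref{eq:Lip}, $|\rho-1|\geq s/2$ on a spherical cap of radius $c\sqrt s$. Hence $s^{(n+3)/2}\leq C\|\rho-1\|^2$.
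\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BP}]
We may assume $|L|=\omega_n$. Part (ii) follows from Proposition \ref{prop:L2}.

For (i), put $M=\Gamma_pL$. Let $L'$ be the origin-symmetric convex body of volume $\omega_n$ such that $\|y\|_{L'}^p$ is proportional to $\int|y\cdot\xi|^ph_M^{1-p}\,dS_M(\xi)$. By Fubini's theorem there is $b>0$ with
\[
|M|=V_p(M,\Gamma_pL)=b\int_L\|y\|_{L'}^p\,dy,\qquad V_p(M,\Gamma_pL')=b\int_{L'}\|y\|_{L'}^p\,dy=\frac{b\,n\omega_n}{n+p}.
\]
The difference of the two integrals is $\int_{L\triangle L'}\big|\|y\|_{L'}^p-1\big|\,dy$. It is at least $c|L\triangle L'|^2$, because the integrand is smaller than $s\leq1$ on a set of measure at most $Cs$. The $L_p$ Minkowski inequality then yields
\[
|\Gamma_pL|\geq\big(1+c|L\triangle L'|^2\big)^{n/p}|\Gamma_pL'|.
\]
Thus $|L\triangle L'|^2+\Delta(L')\leq C(|\Gamma_pL|/\omega_n-1)$. By Proposition \ref{prop:L2}, $|L'\triangle E|^2\leq C\Delta(L')$ for an origin-symmetric ellipsoid $E$ of volume $\omega_n$, and (i) follows. Optimality is shown in Section \ref{sec:final}.
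\end{proof}

\section{Comparison of the affine and Euclidean deficits}\label{sec:comp}

\begin{lemma}\label{lem:transfer}
Let $p\geq1$, $0\neq f\in W^{1,p}(\R^n)$, $\beta>0$ and $0\leq Z\leq(\omega_n/|\Gamma_pL_f|)^\beta\,\E_p(f)^p$. There is $A\in\SL$ such that
\[
\|\nabla(f\circ A)\|_p^p-Z\leq C(n,p,\beta)\big(\E_p(f)^p-Z\big).
\]
\end{lemma}

\begin{proof}
Choose $A$ so that the radial function $\rho$ of $L_{f\circ A}=A^{-1}L_f$ is as in Proposition \ref{prop:L2}. On its range, $\rho^{-p}\leq1-\frac pn(\rho^n-1)+C(\rho-1)^2$, and $\int(\rho^n-1)\dm=0$. By \eqref{eq:ratio},
\[
\|\nabla(f\circ A)\|_p^p-\E_p(f)^p\leq C\Delta(L_f)\,\E_p(f)^p.
\]
On the other hand, $\E_p(f)^p-Z\geq\big(1-(1-\Delta(L_f))^\beta\big)\E_p(f)^p\geq\min\{\beta,1\}\Delta(L_f)\,\E_p(f)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By \eqref{eq:frozen} and \eqref{eq:AFLT} with $Q=\Gamma_pL_f$, the lemma applies to $Z=\|\nabla f^\star\|_p^p$ with $\beta=p/n$. Take $\vartheta=1/\max\{C,1\}$.
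\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BV}]
By \cite{FMP}, $\|\nabla f\|_1\geq(1+c\lambda(f)^2)\,n\omega_n^{1/n}\|f\|_{n'}$, where $\lambda$ is defined like $\lambda_\aff$ but with balls. Applying this to $f\circ A$ and to $f^\star$ in Theorem \ref{thm:comp} gives the claim on $W^{1,1}$. For $f\in BV$, mollify. The norms $\xi\mapsto\|\xi\cdot\nabla f_j\|_1$ converge uniformly on the sphere to the total variation of $\xi\cdot Df$, and $f_j\to f$ in $L^{n'}$, so both sides pass to the limit.
\end{proof}

\begin{proposition}\label{prop:red}
For $p>1$, $1<q<p^*$ and every bounded open set $\Omega$,
\[
\inf_{A\in\SL}P(A\Omega)-\kappa\leq C\big(P^\A(\Omega)-\kappa\big).
\]
\end{proposition}

\begin{proof}
Let $f\in W_0^{1,p}(\Omega)$ with $\|f\|_q=1$, and put $Q=\Gamma_pL_f$ and $\mathsf T=T_p^\A(\Omega)^{(p-1)\sigma}$. By \eqref{eq:frozen}, $T^\A_p(\Omega)\geq T_p^Q(\Omega)$ and $\E_p(f)^p\geq\Lambda^Q_{p,q}(\Omega)$. So \eqref{eq:anisoKJ} shows that Lemma \ref{lem:transfer} applies with $Z=\kappa/\mathsf T$ and $\beta=\theta$. Since $T_p(A^{-1}\Omega)\leq T_p^\A(\Omega)$, we get
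\[
P(A^{-1}\Omega)-\kappa\leq\mathsf T\,\|\nabla(f\circ A)\|_p^p-\kappa\leq C\big(\mathsf T\,\E_p(f)^p-\kappa\big).
\]
Now take the infimum over $f$.
\end{proof}

\section{The quantitative Kohler-Jobin inequality}\label{sec:KJ}

Throughout this section $T_p(\Omega)=T_0:=T_p(B^n)$ and $\Lambda:=\Lambda_{p,q}(\Omega)=(1+\eps)\Lambda_{p,q}(B^n)$. The left-hand sides in Theorem \ref{thm:KJ} are bounded by a constant. For (iii) this holds because, when $p=2$, the functions $w_\Omega+|x-x_0|^2/(2n)$ are subharmonic, whence $w_\Omega\leq C$. The case $\eps=0$ is the equality case of \eqref{eq:KJ}. We may thus assume that $\eps>0$ is smaller than a constant, and we set
\[
\delta=\sqrt\eps .
\]

\subsection{The level sets of an extremal}
Let $u\geq0$ be a minimizer for $\Lambda$ with $\|u\|_q=1$. It is bounded, of class $C^1$ in $\Omega$, and solves $-\Delta_pu=\Lambda u^{q-1}$. Moreover $\nabla u\neq0$ a.e. in $\{u>0\}$ \cite{Lou}. This also follows from $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\Omega)$ \cite{CM}, since the divergence of a Sobolev field vanishes a.e. on its zero set. For $0\leq t<M:=\sup u$ put
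\begin{gather*}
\Omega_t=\{u>t\},\qquad\mu(t)=|\Omega_t|=\omega_nr(t)^n,\qquad P_0=n\omega_nr^{n-1},\\
G(t)=\Lambda\int_{\Omega_t}u^{q-1}dx,\qquad\gamma=(G/P_0)^{1/(p-1)}.
\end{gather*}
Let $\Sigma_t=\partial^*\Omega_t$, with outer normal $\nu=-\nabla u/|\nabla u|$ for a.e. $t$. By the coarea formula and the equation, $\mu$ and $G$ are absolutely continuous and, for a.e. $t$,
\[
-\mu'=\int_{\Sigma_t}|\nabla u|^{-1},\qquad G=\int_{\Sigma_t}|\nabla u|^{p-1},\qquad G'=\Lambda t^{q-1}\mu'.
\]
Define the defect $D(t)$ by $-\gamma r'=1+D$. With $z=|\nabla u|/\gamma(t)$ we have $\int_{\Sigma_t}z^{p-1}=P_0$ and $\int_{\Sigma_t}z^{-1}=P_0(1+D)$, so that
\begin{equation}\label{eq:D}
\int_{\Sigma_t}\frac1z\Big(\frac{z^p}p+\frac1{p'}-z\Big)+\big(\Per\Omega_t-P_0\big)=\frac{P_0D}{p'}.
\end{equation}
Both terms on the left are nonnegative; in particular $D\geq0$.

Following \cite{KJ,Bra}, set
\[
\tau(s)=\int_s^M\mu^{p'}G^{1-p'}dt=T_p(B_{\varrho(s)}),\qquad g_s(t)=\int_s^{\max\{s,t\}}(\mu/G)^{1/(p-1)};
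\]
the first formula defines $\varrho$. The function $g_s$ is Lipschitz because $G\geq\Lambda t^{q-1}\mu$. We have $\int g_s(u)=\int|\nabla g_s(u)|^p=\tau(s)$, so $\J(g_s(u))=-\tau(s)/p'$ and $\varrho\leq1$. Since $-\tau'=P_0(r/n)^{p'}/\gamma$,
\begin{equation}\label{eq:SV}
T_p(B_{r(t)})-T_p(B_{\varrho(t)})=\int_t^MP_0\,(r/n)^{p'}\,\frac D\gamma\,ds,
\end{equation}
and therefore $\varrho\leq r$.

\begin{lemma}\label{lem:levels}
We have $M\leq C$, and there is $t_1=t_1(n,p,q)>0$ such that
\begin{equation}\label{eq:weight}
\int_0^{t_1}(r^n-\varrho^n)\,dt\leq C\eps,\qquad\int_\delta^{t_1}tD\,dt\leq C\eps.
\end{equation}
For $\eps\leq t\leq t_1$, we have $1-Ct\leq\varrho\leq r\leq1+C\eps/t$, and $r,G,\gamma\in[c,C]$.
\end{lemma}

\begin{proof}
Integrate $1\leq-\gamma r'$ over $(M/2,M)$, using $\gamma^{p-1}\leq\Lambda M^{q-1}r/n$ and $\mu(M/2)\leq(2/M)^q$. This gives $M\leq CM^{(q-1)/(p-1)-qp'/n}$. The exponent is less than $1$ because $q<p^*$, so $M\leq C$. Next, $\int u\leq T_0^{1/p'}\Lambda^{1/p}\leq C$ and $1\leq t^{q-1}\int u+M^q\mu(t)$. Hence $\mu(2t_1)\geq c$ for a small constant $t_1$.

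Let $\psi_s(t)=\int_s^t(r/\varrho)^n\geq t-s$, and let $s<M'<M$. Consider the radial Lipschitz function on $B_{\varrho(s)}$ that equals $\psi_s(t)$ on $\partial B_{\varrho(t)}$ for $s\leq t\leq M'$ and is constant on $B_{\varrho(M')}$. Since $\tau'=n\omega_n\varrho^{n-1}(\varrho/n)^{p'}\varrho'$, its $p$-energy is $\int_s^{M'}\mu^p|\tau'|^{1-p}=\int_s^{M'}G\leq\Lambda$. The integral of its $q$-th power is $q\int_s^{M'}\psi_s^{q-1}\mu$. Letting $M'\to M$ and scaling, we obtain
\begin{equation}\label{eq:rearr}
\Big(q\int_s^M\psi_s^{q-1}\mu\,dt\Big)^{p/q}\leq(1+\eps)\,\varrho(s)^{p+np/q-n},\qquad p+np/q-n>0.
\end{equation}
Take $s=0$. As $q\int t^{q-1}\mu=1$, this yields $\int(\psi_0^{q-1}-t^{q-1})\mu\,dt\leq C\eps$. The function $\psi_0(t)-t$ is nondecreasing, so restricting the integral to $[t_1,2t_1]$ gives $\psi_0(t_1)-t_1\leq C\eps$. Since $r^n-\varrho^n\leq(r/\varrho)^n-1$, the first bound in \eqref{eq:weight} follows. In particular
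\begin{equation}\label{eq:mu}
t\mu(t)\leq\int_0^t\mu\leq\omega_nt+C\eps\qquad(0<t\leq t_1).
\end{equation}

For $\eps\leq t\leq t_1$, \eqref{eq:mu} gives the upper bound on $r$ and also $\|\min\{u,t\}\|_q\leq Ct$. Thus $\|(u-t)_+\|_q\geq1-Ct$, and \eqref{eq:rearr} with $s=t$ gives $\varrho(t)\geq1-Ct$. Moreover $r\geq r(2t_1)\geq c$ and $c\leq G(2t_1)\leq G\leq\Lambda\mu^{1/q}\leq C$, which bounds $\gamma$. Finally, \eqref{eq:SV} gives $\int_t^{t_1}D\leq C(r^n-\varrho^n)(t)$. Integrating this over $[\eps,t_1]$ proves the second bound in \eqref{eq:weight}, since $\delta\geq2\eps$.
\end{proof}

\subsection{Comparison with concentric balls}
Fix a constant $t_0\leq t_1$ so small that $|r-1|\leq\frac1{40}$ on $[\delta,t_0]$. By \eqref{eq:FJ} and \eqref{eq:D}, for a.e. $t$ in this interval there is $y_t$ such that, with $e_t=(x-y_t)/|x-y_t|$,
\begin{equation}\label{eq:FJt}
|\Omega_t\triangle B_{r(t)}(y_t)|^2+\int_{\Sigma_t}|\nu-e_t|^2\leq CD(t).
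\end{equation}
By \eqref{eq:weight} we can choose such a level $t_2\in[t_0/2,t_0]$ with $D(t_2)\leq C\eps$. We translate $\Omega$ so that $y_{t_2}=0$; \emph{the ball in Theorem \ref{thm:KJ} will be $B=B_1$.} For $t\in[\delta,t_2]$ let $R(t)=r(t_2)+\int_t^{t_2}\gamma^{-1}$. Since $r-R=\int_t^{t_2}D/\gamma$, Lemma \ref{lem:levels} gives
\begin{equation}\label{eq:R}
0\leq r-R\leq C\delta,\qquad|R-1|\leq\tfrac1{20},\qquad1-Ct\leq R(t)\leq1+C\delta-ct.
\end{equation}

Put $e=x/|x|$ and $k=|x|^{1-n}$, so that $\dv(ke)=0$ away from the origin. On $\{\delta<u<t_2\}$ define
\[
v=|x|-R(u),\qquad\zeta=-\frac{\nabla u}{\gamma(u)},\qquad\Phi=\frac{|\zeta|^p}p+\frac1{p'}-\zeta\cdot e\geq0.
\]
Then $\nabla v=e-\zeta$. Write $a(\zeta)=|\zeta|^{p-2}\zeta$. We have $\Phi\geq c|\zeta-e|^2$ if $|\zeta-e|\leq\frac12$, and $\Phi\geq c(1+|\zeta|^p)$ otherwise. Hence
\begin{equation}\label{eq:elem}
|1-\zeta\cdot e|+|a(\zeta)-e|+\big|1-|\zeta|^p\big|\leq C(\sqrt\Phi+\Phi),\qquad|(\zeta-e)\cdot(a(\zeta)-e)|\leq C\Phi.
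\end{equation}
For a function $h$ we use the notation
\[
\langle h\rangle=\langle h\rangle(t)=\int_{\Sigma_t\cap\{|x|>1/3\}}\frac h{|\nabla u|}\,d\mathcal H^{n-1};
\]
thus $\langle1\rangle\leq C(1+D)$ and $\langle|\zeta|^p\rangle\leq C$. Finally, let
\[
I_1(t)=|\Omega_t\triangle B_{R(t)}|,\qquad I_2(t)=\int_{\Omega_t\triangle B_{R(t)}}\min\{||x|-R(t)|,1\}\,dx,\qquad N=D+I_1^2+\eps.
\]

\begin{lemma}\label{lem:N}
For a.e. $t\in[\delta,t_2]$, including $t=t_2$, we have $I_2\leq CN$. For a.e. $t$, also $\langle\Phi\rangle\leq CN$.
\end{lemma}

\begin{proof}
Let $d=\min\{|y_t|,1\}+r-R$. Since $\min\{|y_t|,1\}\leq C|B_r\triangle B_r(y_t)|$, \eqref{eq:FJt} gives $d^2\leq CN$. For $|x|>\frac13$ we have $|e-e_t|\leq6d$. Also $\Per\Omega_t\leq C(1+D)$ by \eqref{eq:D}. Since $\Phi=(\frac1pz^p+\frac1{p'}-z)+\frac12z|\nu-e|^2$, the bound on $\langle\Phi\rangle$ follows from \eqref{eq:D} and \eqref{eq:FJt}.

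By the divergence theorem and the isoperimetric inequality,
\[
\frac12\int_{\Sigma_t}|\nu-e_t|^2=\Per\Omega_t-\int_{\Omega_t}\frac{n-1}{|x-y_t|}\geq(n-1)\int_{\Omega_t\triangle B_r(y_t)}\Big|\frac1{|x-y_t|}-\frac1r\Big|.
\]
So the analogue of $I_2$ for the ball $B_r(y_t)$ is at most $CD$. If $|y_t|\leq1$, replacing this ball by $B_R$ costs at most $d\,|\Omega_t\triangle B_r(y_t)|+Cd^2\leq CN$. If $|y_t|>1$, then $I_2\leq C\leq Cd^2$.
\end{proof}

Fix a smooth even cutoff $0\leq\chi\leq1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. For a function $f(s,t)$ vanishing when $|s|\geq\frac12$, set
\[
J_f(t)=\int_{\Omega_t}f(|x|-R(t),t)\,k\,dx-\int_{B_{R(t)}}f(|x|-R(t),t)\,k\,dx.
\]
If $f$ has the sign of $s$, then $J_f=\int_{\Omega_t\triangle B_R}|f|k$. If $f$ is $C^1$, then $J_f$ is absolutely continuous and
\begin{equation}\label{eq:J'}
J_f'=\langle f(v,t)\,k\,(\zeta\cdot e-1)\rangle+J_{f_t},
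\end{equation}
where subscripts $s,t$ on $f$ denote partial derivatives. Indeed, moving the domain $\Omega_t$ contributes $-\langle fk\rangle$. Moving $R$ contributes $\gamma^{-1}\int_{\Omega_t}\dv(fke)=\langle fk\,\zeta\cdot e\rangle$. The second integral in $J_f$ equals $n\omega_n\int_{-1/2}^0f\,ds$ and does not depend on $R$.

\begin{lemma}\label{lem:log}
Let $f^0(s)=\chi(s)s/(\delta+|s|)$. Then $I_1\leq C(J_{f^0}+\delta)$ on $[\delta,t_2]$, and
\begin{equation}\label{eq:tN}
N(t_2)+\int_\delta^{t_2}tN\,dt\leq C\eps.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:FJt}, $I_1(t_2)\leq C\delta$. By \eqref{eq:R}, $I_1\leq2|B_R\setminus\Omega_t|+C\delta$. The part of $B_R\setminus\Omega_t$ where $R-|x|<\delta$ has measure at most $C\delta$. The part where $\delta\leq R-|x|\leq\frac14$ has measure at most $CJ_{f^0}$. The rest lies in $B_{R(t_2)}\setminus\Omega_{t_2}$. This proves the first claim.

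By \eqref{eq:J'}, \eqref{eq:elem}, the Cauchy--Schwarz inequality and Lemma \ref{lem:N}, and since $I_1\leq C$,
\[
|J_{f^0}'|\leq C\big(\sqrt{(1+D)N}+N\big)\leq C\big(\sqrt D+D+J_{f^0}+\delta\big).
\]
Gronwall's lemma, run backwards from $t_2$, and \eqref{eq:weight} give
\[
I_1(t)\leq C\delta+C\int_t^{t_2}(\sqrt D+D)\leq C\delta\sqrt{1+\log(t_2/t)}.
\]
Together with \eqref{eq:weight}, this proves \eqref{eq:tN}.
\end{proof}

\subsection{Removing the logarithm}
From now on
\[
f(s,t)=\chi(s)\frac{ts}{t+|s|},\qquad f_t=\chi(s)\frac{s|s|}{(t+|s|)^2},\qquad J=J_f\geq0,\qquad Y=J_{f_t}\geq0.
\]
Note that $|f|\leq\chi(s)\min\{|s|,t\}$, $|f_s|\leq C$ and $|f_t|\leq1$. In integrals over $x$, $f$ and its derivatives are evaluated at $(v,u)$.

\begin{proposition}\label{prop:key}
We have $J(\delta)+\int_\delta^{t_2}(Y+J)\,dt\leq C\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on a level set.} Since $1\leq p'(\Phi+\zeta\cdot e)$, every bounded $C^1$ function $\omega\geq0$ supported in $\{|x|>\frac13\}$ satisfies
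\begin{equation}\label{eq:slice}
\langle\omega\rangle\leq p'\langle\omega\Phi\rangle+\frac{p'}\gamma\int_{\Omega_t}\dv(\omega e)\,dx.
\end{equation}
For fixed $t$, take $\omega=\phi(|x|-R(t))k$, where $\phi\geq0$ is supported in $(-\frac12,\frac12)$ and $\phi(0)=0$. The last integral is then $J_{\phi'}$. We use two choices. For $\phi=s^2\chi$ we have $|\phi'|\leq C|s|$. For $\phi=tf_t^2$ we have $\phi\leq t$ and $|\phi'|\leq4|f_t|+Ct|s|$. By Lemma \ref{lem:N},
\begin{equation}\label{eq:step1}
\langle v^2\chi(v)\rangle\leq CN,\qquad t\langle f_t^2\rangle\leq C(tN+Y).
\end{equation}
Let $X=\langle fk(\zeta\cdot e-1)\rangle$, so that $J'=X+Y$ by \eqref{eq:J'}. By \eqref{eq:elem} and \eqref{eq:step1}, $|X|\leq CN$. Moreover $J(t_2)\leq CI_2(t_2)\leq C\eps$. Hence $J(t)\leq C\eps+C\int_t^{t_2}N$, and \eqref{eq:tN} gives $\int_\delta^{t_2}J\leq C\eps$.

\emph{Step 2: the equation.} Let $\eta(t)$ be the product of $\int_\delta^t\gamma^{-1}$ and a smooth cutoff that equals $1$ for $t\leq t_2/2$ and vanishes at $t_2$. Then
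\[
0\leq\eta\leq Ct,\qquad|\eta'|\leq C,\qquad\gamma\eta'=1\ \text{ on }[\delta,t_2/2].
\]
Put $\varphi=\eta(u)f(v,u)k$ on $\{\delta<u<t_2\}$ and $\varphi=0$ elsewhere; this function belongs to $W_0^{1,p}(\Omega)$. Differentiating $\gamma^{p-1}=G/P_0$ gives
\[
(p-1)\gamma'=-(1+D)\,b,\qquad b(t)=\Lambda t^{q-1}\gamma^{1-p}-\frac{n-1}r,\qquad|b|\leq C.
\]
We test $-\Delta_pu=\Lambda u^{q-1}$ with $\gamma(u)^{1-p}\varphi$. This is justified by approximating $\gamma^{1-p}$ in $W^{1,1}(\delta,t_2)$ by Lipschitz functions, because $\int_{\{\delta<u<t_2\}}|h(u)||\nabla u|^p=\int_\delta^{t_2}|h|G\,dt$ and $G\leq C$. We then subtract the identity $\int e\cdot\nabla\varphi=-(n-1)\int\varphi/|x|$ and obtain
\begin{equation}\label{eq:test}
\begin{gathered}
\int(a(\zeta)-e)\cdot\nabla\varphi\,dx=-\int\varphi\,\Theta\,dx,\\
\Theta=b(u)\big(1-(1+D(u))|\zeta|^p\big)+(n-1)\Big(\frac1{r(u)}-\frac1{|x|}\Big).
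\end{gathered}
\end{equation}
Here
\begin{gather*}
\nabla\varphi=-\gamma k(\eta'f+\eta f_t)\zeta+\eta kf_s\,(e-\zeta)+\eta f\,\nabla k,\\
\zeta\cdot(a(\zeta)-e)=p\Phi+(p-1)(\zeta\cdot e-1).
\end{gather*}
So the left-hand side of \eqref{eq:test} contains the term $-(p-1)\int\gamma\eta'X\,dt$. We estimate all other terms by \eqref{eq:elem}. The only one without the factor $\eta$ is $p\gamma k\eta'f\Phi$, and there we use $|f|\leq u$. The result is
\[
\Big|\int_\delta^{t_2}\gamma\eta'X\,dt\Big|\leq C\int_\delta^{t_2}t\,\big\langle\Phi+|f_t|\sqrt\Phi+|f|\sqrt\Phi+|f\Theta|\big\rangle\,dt.
\]
By \eqref{eq:R} and \eqref{eq:elem}, $|f|\sqrt\Phi+|f\Theta|\leq C(\Phi+v^2\chi(v)+\eps+D|\zeta|^p)$, and the bracket of this function is at most $CN$. For $0<\lambda<1$ we have $|f_t|\sqrt\Phi\leq\lambda f_t^2+\lambda^{-1}\Phi$. Hence, by \eqref{eq:step1} and \eqref{eq:tN},
\[
\Big|\int_\delta^{t_2}\gamma\eta'X\,dt\Big|\leq C\lambda^{-1}\eps+C\lambda\int_\delta^{t_2}Y\,dt.
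\]

\emph{Step 3: absorption.} As $\int_{t_2/2}^{t_2}|X|\leq C\int_{t_2/2}^{t_2}N\leq C\eps$, the factor $\gamma\eta'$ can be removed from the last estimate. Therefore
\[
J(\delta)+\int_\delta^{t_2}Y\,dt=J(t_2)-\int_\delta^{t_2}X\,dt\leq C\lambda^{-1}\eps+C\lambda\int_\delta^{t_2}Y\,dt.
\]
The function $Y$ is bounded, so a small constant $\lambda$ completes the proof.
\end{proof}

Since $f(\cdot,\delta)=\delta f^0$, the proposition, Lemma \ref{lem:log} and \eqref{eq:R} give
\begin{equation}\label{eq:sharp}
|\Omega_\delta\triangle B|\leq C\delta.
\end{equation}

\subsection{General open sets}

\begin{proof}[Proof of Theorem \ref{thm:KJ}\textup{(i)}]
We use repeatedly that $I_2(t_2)\leq C\eps$, and that $|f_t|\geq c$ where $ct\leq|s|\leq\frac14$.

\emph{The part inside $B$.} For $t\in[\delta,t_2]$ we have $|B_{R(t)-t}\setminus\Omega_t|\leq CY(t)+C\eps$. Indeed, the points of this set with $R(t)-|x|>\frac14$ lie in $B_{R(t_2)-1/10}\setminus\Omega_{t_2}$. Choose $C_1$ with $R(t)-t\geq1-C_1t$. Then $|B_{1-C_1t}\setminus\Omega|$ is at most $CY(t)+C\eps$ for $\delta\leq t\leq t_2$. It is at most $C\delta$ for $t\leq\delta$, by \eqref{eq:sharp}, and at most $CI_2(t_2)$ for $t\geq t_2$. Integrating in $t$ gives
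\[
\int_{B\setminus\Omega}w_B\leq C\int_{B\setminus\Omega}(1-|x|)\,dx\leq C\eps.
\]

\emph{The part outside $B$.} We first claim that
\begin{equation}\label{eq:uout}
\int_{\Omega\setminus B}u\,dx=\int_0^M|\Omega_t\setminus B|\,dt\leq C\eps.
\end{equation}
By \eqref{eq:R} there is $C_2\geq1$ such that $R(t)\leq1-ct$ for $t\geq C_2\delta$. We split the levels into four ranges.
\begin{itemize}
\item For $t\leq\delta$, \eqref{eq:sharp} gives $|\Omega_t\setminus B|\leq\mu(t)-\omega_n+C\delta$, and we apply \eqref{eq:mu}.
\item For $\delta\leq t\leq C_2\delta$, \eqref{eq:sharp} gives $|\Omega_t\setminus B|\leq C\delta$.
\item For $t_2\leq t\leq M\leq C$, we have $|\Omega_t\setminus B|\leq CI_2(t_2)$.
\item For $C_2\delta\leq t\leq t_2$, we have $|\Omega_t\setminus B|\leq CY(t)+|\Omega_t\setminus B_{6/5}|$.
\end{itemize}
To handle the last term, use \eqref{eq:slice} with a radial cutoff $\omega$ that vanishes on $B_{11/10}$ and equals $1$ outside $B_{6/5}$. It gives $\langle\omega\rangle\leq C(\langle\Phi\rangle+I_2)\leq CN$, and hence
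\[
\int_\delta^{t_2}|\Omega_t\setminus B_{6/5}|\,dt\leq\int_\delta^{t_2}t\langle\omega\rangle\,dt+CI_2(t_2)\leq C\eps.
\]
This proves \eqref{eq:uout}.

Now let $\tilde w=g_\eps(u)$. By Lemma \ref{lem:levels} and $G\geq\Lambda t^{q-1}\mu$, we have $\tilde w\leq Cu$ and $\tau(\eps)\geq T_0-C\eps$. Put $\mathcal B(y,x)=\frac1p|y|^p-\frac1p|x|^p-a(x)\cdot(y-x)\geq0$. The equation for $w_\Omega$ gives
\begin{equation}\label{eq:Breg}
\int\mathcal B(\nabla\tilde w,\nabla w_\Omega)=\J(\tilde w)-\J(w_\Omega)\leq C\eps.
\end{equation}
Moreover $a(x)\cdot(x-2y)\leq C\mathcal B(y,x)$ for all vectors $x,y$. Indeed, the left-hand side is nonpositive if $|y-x|\leq|x|/2$, and otherwise $\mathcal B\geq c(|x|+|y|)^p$. Testing the equation for $w_\Omega$ with $(w_\Omega-2\tilde w)_+$ therefore yields $\int(w_\Omega-2\tilde w)_+\leq C\eps$. With \eqref{eq:uout}, we conclude that $\int_{\Omega\setminus B}w_\Omega\leq C\eps$.
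\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KJ}\textup{(ii)}]
The bound $|B\setminus\Omega|\leq C\delta$ is contained in \eqref{eq:sharp}. Let $\Omega'=\Omega\cap B$, and let $w^+$ and $w^-$ be the maximum and the minimum of $g_\delta(u)$ and $w_B$. Then
\[
\J(w^+)+\J(w^-)=-\frac{\tau(\delta)+T_0}{p'}\leq-\frac{2T_0}{p'}+C\delta.
\]
By \eqref{eq:sharp}, $|\{w^+>0\}|\leq\omega_n+C\delta$, so symmetrization gives $\J(w^+)\geq-T_0/p'-C\delta$. As $w^-\in W_0^{1,p}(\Omega')$, it follows that $T_p(\Omega')\geq T_0-C\delta$. Since $w_{\Omega'}\leq\min\{w_\Omega,w_B\}$, we get $\|w_\Omega-w_B\|_1\leq2(T_0-T_p(\Omega'))\leq C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KJ}\textup{(iii)}]
Let $p=2$. If $|F|\leq1$, the maximum principle gives $|\mathcal R_\Omega F-\mathcal R_BF|\leq(w_\Omega-w_{\Omega'})+(w_B-w_{\Omega'})$. It therefore suffices to bound the $L^2$ norms of $w_\Omega-w_{\Omega'}$ and $(w_B-w_\Omega)_+$ by $C\delta$. Outside $B$ this follows from (i) and $w_\Omega\leq C$.

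\emph{The function $w_\Omega-w_{\Omega'}$.} Let $h=(w_\Omega-w_B)_+$. Multiplying the equations for $w_\Omega$ and $w_B$ by $h^2$ and subtracting gives the first of the relations
\[
2\int h|\nabla h|^2=\int_{\R^n\setminus B}h^2+\frac1n\int_{\partial B}h^2,\qquad\int_{\partial B}h^2\leq2\int_{\R^n\setminus B}h|\nabla h|\leq\int h|\nabla h|^2+\int_{\R^n\setminus B}h.
\]
The second follows by integrating along rays. With (i), they yield $\int_{\partial B}w_\Omega^2\leq C\eps$. The function $w_\Omega-w_{\Omega'}$ is harmonic in $\Omega'$, so in $B$ it lies below the Poisson integral of $w_\Omega|_{\partial B}$. Hence its $L^2(B)$ norm is at most $C\delta$.

\emph{The function $(w_B-w_\Omega)_+$.} By \eqref{eq:Breg}, $\|\nabla(w_\Omega-\tilde w)\|_2\leq C\delta$, and both functions are $O(\delta)$ in $L^2(B_2\setminus B)$. The Poincar\'e inequality on $B_2$ allows us to replace $w_\Omega$ by $\tilde w$. Put $B'=B_{R(t_2)}$; we treat $B\setminus B'$ and $B'$ separately.

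If $|x|\geq R(\delta)$, then $w_B(x)\leq C\delta$. Suppose that $|x|=R(s)$ with $s\in[\delta,t_2]$. Since $g_\eps'=r/(n\gamma)$ and $R'=-1/\gamma$, \eqref{eq:R} gives $g_\eps(s)=w_B(x)+O(\delta)$. Thus
\[
w_B(x)-\tilde w(x)\leq C\delta+C\ell(x),\qquad\ell(x)=(s-\max\{u(x),\delta\})_+.
\]
For $s-\ell/2<t<s$, the point $x$ lies in $B_{R(t)}\setminus\Omega_t$ and $|f(|x|-R(t),t)|\geq c(s-t)$. So $\int\ell^2dx\leq C\int J\,dt\leq C\eps$ by Proposition \ref{prop:key}.

For $B'$, use \eqref{eq:weight} and \eqref{eq:tN} to choose $t\in[t_2/4,t_2/2]$ with $I_2(t)+r(t)-\varrho(t)\leq C\eps$. Then $|B'\setminus\Omega_t|+|\Omega_t\setminus B_2|\leq C\eps$. Let $V=-\min\{|x|,2\}\,e/n$. This field has bounded divergence, equal to $-1$ in $B_2$. Since $g_t(u)\leq C$ and $|\Omega_t|=|B_r|$,
\[
\int_{\Omega_t}|\nabla g_t(u)-V|^2\leq\int_{\Omega_t}|V|^2-\tau(t)+C\eps\leq T_2(B_r)-\tau(t)+CI_2(t)+C\eps\leq C\eps.
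\]
Hence $\|\nabla(g_t(u)-w_B)\|_{L^2(B')}\leq C\delta$. On $\Omega_t$, the functions $g_t(u)$ and $\tilde w$ differ by a constant. By the Poincar\'e inequality, $\tilde w-w_B$ is therefore within $C\delta$ of a constant in $L^2(B')$. That constant is $O(\delta)$ by (ii).
\end{proof}

\subsection{Convex sets}
Theorem \ref{thm:KJ}(iv) follows from part (i) and the next lemma.

\begin{lemma}\label{lem:convex}
Every bounded open convex set satisfies $\F(\Omega)^2+\dBM(\Omega)^{(n+3)/2}\leq C\alpha(\Omega)$.
\end{lemma}

\begin{proof}
Let $T_p(\Omega)=T_0$, $B=B_1$ and $\int_{\Omega\triangle B}(w_\Omega+w_B)<\beta$. The left-hand side of the claim is bounded, by John's theorem, so we may assume that $\beta$ is small. Since $w_B\geq c(1-|x|)$, we have $|B\setminus\Omega|\leq C\sqrt\beta$.

In a ball of radius between $\frac14$ and $1$, the integral of the torsion function over a cap of small height $h$ is at least $ch^{(n+3)/2}$. Let $h=C_3\beta^{2/(n+3)}$ with $C_3$ large. If $\Omega$ missed a point of $B_{1-h}$, it would miss a cap of $B$ of height $h$, which is impossible. If $\Omega$ contained a point $x_0$ with $|x_0|=1+3h$, it would contain the ball $\frac12(x_0+B_{1-h})$. This ball has a cap of height $h$ outside $B$, which is again impossible. Hence $\phi=\rho_\Omega-1$ satisfies $|\phi|\leq s:=3h$. This proves the bound on $\dBM$, and $|\nabla\phi|\leq C\sqrt s$ by \eqref{eq:Lip}.

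Integrals over the sphere are now taken with respect to surface measure. Let $b(\xi)=W(\rho_\Omega(\xi)\xi)=-n^{-1/(p-1)}\phi+O(\phi^2)$, and define on $\Omega$
\[
\Psi(r\xi)=\operatorname{sign}b(\xi)\,\big(|b(\xi)|-\sqrt s\,(\rho_\Omega(\xi)-r)\big)_+.
\]
Then $W-\Psi\in W_0^{1,p}(\Omega)$ and $|\nabla\Psi|\leq C\sqrt s$. The set $\{\Psi\neq0\}$ lies in $\{|x|>\frac12\}$ and has measure at most $C\|\phi\|_1/\sqrt s$. Since $a(\nabla W)=-x/n$, Taylor's formula gives
\[
\J(W-\Psi)=\int_\Omega\Big(\frac{|\nabla W|^p}p-W\Big)+\frac1n\int_\Omega\dv(x\Psi)+O(\sqrt s\,\|\phi\|_1).
\]
Up to errors $O(s\|\phi\|_1)$, the first term is $-T_0/p'+\frac1pn^{-p'}\int\phi$, and the second is $\frac1n\int b\rho_\Omega^n=-n^{-p'}\int\phi$. As $\J(W-\Psi)\geq-T_0/p'$, we obtain $\int\phi\leq C\sqrt s\,\|\phi\|_1$. For small $s$ this implies $\|\phi\|_1\leq C\|\phi_-\|_1\leq C|B\setminus\Omega|$. Thus $\F(\Omega)\leq C|\Omega\triangle B|\leq C\sqrt\beta$.
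\end{proof}

\section{Stability of the affine inequalities}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:comp} to the admissible functions for $\Lambda^\A_{p,q}(\Omega)$ and $\capa_p^\A(K)$, and take infima. This gives
\begin{align*}
\Lambda^\A_{p,q}(\Omega)&\geq(1-\vartheta)\Lambda_{p,q}(\Omega^\star)+\vartheta\inf_{A\in\SL}\Lambda_{p,q}(A\Omega),\\
\capa_p^\A(K)&\geq(1-\vartheta)\capa_p(K^\star)+\vartheta\inf_{A\in\SL}\capa_p(AK).
\end{align*}
Since $\F(AS)\geq\F_\aff(S)$, parts (i) and (ii) follow from \eqref{eq:Euclid}. Theorem \ref{thm:KJ}(i) says that $P(A\Omega)\geq(1+c\,\alpha(A\Omega))\kappa$ for every $A$. Part (iii) then follows from Proposition \ref{prop:red} and Lemma \ref{lem:convex}.
\end{proof}

\begin{proof}[Optimality of the exponents]
Let $H\neq0$ be a spherical harmonic of degree $4$. For small $t>0$, the equation $\rho^n=1+tH$ defines an origin-symmetric convex body $L_t$ of volume $\omega_n$.

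An ellipsoid $E$ with $|E\triangle L_t|\leq t$ has the form $z+AB^n$ with $|z|+|A-I|\leq Ct$. So $\rho_E^n$ is a sum of harmonics of degree at most $2$, up to an error $O(t^2)$. Pairing $\rho^n-\rho_E^n$ with $H$ shows that $\F_\aff(L_t)\geq ct$. By Lemma \ref{lem:convex}, $\alpha_\aff(L_t)\geq ct^2$. Also $\lambda_\aff(\chi_{L_t})\geq ct$, because $\F_\aff(S)\leq C\lambda_\aff(\chi_S)$ for every set $S$.

Let $U(|x|)$ be a radial extremal of one of the Euclidean problems for the ball. The function $U(|x|/\rho)$ has the same distribution, and its $p$-energy is larger by the factor
\[
\int\rho^{n-p}\big(1+|\nabla\rho|^2/\rho^2\big)^{p/2}\dm=1+O(t^2).
\]
Hence $\Lambda_{p,q}$, $T_p$, $\capa_p$ and the perimeter of $L_t$ are within $O(t^2)$ of their values on the ball. The same holds for the affine quantities, which lie between the two. Also $\Delta(L_t)\leq Ct^2$ by Lemma \ref{lem:exp}. This proves optimality in Theorem \ref{thm:main}, Corollary \ref{cor:BV}, Theorem \ref{thm:BP}(i) and Theorem \ref{thm:KJ}(i) and (iv). It also covers Theorem \ref{thm:KJ}(ii), because a ball $B$ with $T_p(B)=T_p(L_t)$ has $|B\setminus L_t|=\frac12|B\triangle L_t|+O(t^2)$.

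For Theorem \ref{thm:KJ}(iii), take ellipsoids whose axes differ by $t$. The same computation gives $\eps\leq Ct^2$. Their torsion functions are quadratic polynomials whose Hessians differ by at least $ct$ from that of $w_B$. So $\|w_\Omega-w_B\|_2\geq ct$ for every unit ball $B$.

Finally, let $L=\overline{B^n}\cap\{|x_n|\leq1-s\}$. After normalizing the volume, Lemma \ref{lem:exp} gives $\Delta(L)\leq Cs^{(n+3)/2}$. Suppose that $E\subseteq L\subseteq z+\lambda(E-z)$. A flat face of $L$ contains points $x_0\pm y$ with $|y|=\sqrt s$. The parallelogram law gives $\lambda^2\geq\|x_0-z\|_{E-z}^2+\|y\|_{E-z}^2\geq1+s$. Thus $\dBM(L)\geq cs$, and the exponent in Theorem \ref{thm:BP}(ii) is optimal.
\end{proof}

\end{document}
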